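# The higher Gross–Zagier formula by proper intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yun and Zhang expressed the central derivatives of $L(\pi,s)L(\pi\otimes\eta,s')$ as intersection numbers of Heegner–Drinfeld cycles, for $\pi$ of square-free level on $\mathrm{PGL}_2$ over a function field and $\eta$ a possibly ramified quadratic character. We give a short proof of their theorem in full generality. The projector onto $\pi$ can be realized by a Hecke function whose components at $r+1$ inert places vanish at the identity. A Shtuka with $r$ legs cannot have a leg at all of these places, so the cycles then meet in finitely many points. We compute the lengths at these points directly.

## 1. Introduction

### 1.1. Main results

Fix a finite field $k=\mathbb F_q$ with $q$ odd, and a double cover $\nu:X'\to X$ of smooth, projective, geometrically connected curves over $k$. Let $F'/F$ be the extension of function fields, $\eta$ its quadratic character, $g$ the genus of $X$, and $G=\mathrm{PGL}_2$. In [YZ1] and [YZ2], Yun and Zhang extended the formulae of Waldspurger [W] and Gross–Zagier [GZ] to derivatives of all orders in this setting. This paper reproves the main theorem of [YZ2], without using any result of that paper.

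**1.1.1. The automorphic representation.** Let $R\subset X$ be the branch locus, of degree $\rho$. Let $\Sigma$ be a finite set of places disjoint from $R$, of degree $N$. Write $\Sigma_f$ for its split places and $\Sigma_\infty$ for its inert places. Let $\pi$ be a cuspidal representation of $G(\mathbb A)$, unramified outside $\Sigma$, whose components at $\Sigma$ are unramified twists of the Steinberg representation. With $|\omega_X|=q^{2-2g}$, put
$$\mathscr L(\pi,s_1,s_2)=|\omega_X|^{-2s_1}q^{Ns_1+\rho(s_1-s_2)}\,L(\pi,s_1+s_2+\tfrac12)\,L(\pi\otimes\eta,s_1-s_2+\tfrac12).$$

**1.1.2. The moduli of Shtukas.** Let $r\ge0$ with $r\equiv\#\Sigma_\infty \pmod 2$. Choose a point $\xi_x\in X'(\bar k)$ above each $x\in\Sigma_\infty$. These data define a smooth stack $Y=\mathrm{Sht}'^{\,r}_G(\Sigma;\xi)$ of dimension $2r$ over $\bar k$, recalled in §3.1. The spherical Hecke algebra $\mathscr H$ away from $\Sigma$ acts on $V=H^{2r}_c(Y,\overline{\mathbb Q}_\ell)$. Let $\lambda_\pi$ be the character of $\mathscr H$ attached to $\pi$.

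**Theorem 1.1.** *The generalized $\lambda_\pi$-eigenspace $V_\pi\subset V$ is finite-dimensional and has a unique $\mathscr H$-stable complement.*

This is the part of [YZ2, Theorem 1.1] needed to state the main theorem. By uniqueness, the resulting projection $V\to V_\pi$ is the one used there.

**1.1.3. The Heegner–Drinfeld cycles.** Let $\mu$ consist of signs $\mu_1,\dots,\mu_r$, a place $\mu_x$ of $F'$ above each $x\in\Sigma_f$, and a sign $\mu_x$ for each $x\in\Sigma_\infty$. It determines a class $Z^\mu\in V$ (§4.1), with projection $Z^\mu_\pi\in V_\pi$.

Fix two such data $\mu,\mu'$. Let $r_+$ be the number of $i$ with $\mu_i=\mu_i'$, and $r_-=r-r_+$. Let $\Sigma_+=\{x\in\Sigma:\mu_x=\mu'_x\}$, $\Sigma_-=\Sigma-\Sigma_+$ and $N_\pm=\deg\Sigma_\pm$. Let $\varepsilon_-$ be the product of the Atkin–Lehner eigenvalues of $\pi\otimes\eta$ over $\Sigma_-$.

**1.1.4. Main result.** For a Laurent polynomial $P$ in $q^{s_1},q^{s_2}$, write
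$$\partial P=(-\log q)^{-r}\Big(\frac{\partial}{\partial s_1}\Big)^{r_+}\Big(\frac{\partial}{\partial s_2}\Big)^{r_-}P\,\Big|_{s_1=s_2=0}.$$

**Theorem 1.2** ([YZ2, Theorem 1.2]). *Under the cup product pairing on $V$,*
$$\big(Z^\mu_\pi,Z^{\mu'}_\pi\big)=\frac{|\omega_X|\,q^{\rho/2-N}\,\varepsilon_-}{2L(\pi,\mathrm{Ad},1)}\;\partial\mathscr L(\pi,s_1,s_2).$$

### 1.2. What is new

**1.2.1. Earlier proofs.** Yun and Zhang compare $\mathbb I(f)=(Z^\mu,fZ^{\mu'})$ with Jacquet's relative trace formula [J]. Their intersections need not be proper. They convert them into traces on a Hitchin-type space, using an octahedron lemma for Gysin maps and a Lefschetz formula. They convert orbital integrals into traces on a second such space, using ramified geometric class field theory. They then identify two perverse sheaves.

Bieker's extension to deeper level [B] keeps this comparison. Liu and Wang [LW], [Wa], [Liu] have developed another approach to higher derivatives, through categorical traces and geometric Langlands theory.

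**1.2.2. The present proof.** We keep the comparison with Jacquet's formula, but need neither Hitchin-type spaces nor the other tools just listed. There are three steps.

1. Call $f\in\mathscr H$ *good* if $f=f^S\otimes\bigotimes_{v\in S}f_v$, where $S$ is a set of $r+1$ inert places outside $\Sigma$ and $f_v(1)=0$ for all $v\in S$. For good $f$ the singular terms vanish on both sides (Propositions 2.2 and 4.1).
2. The remaining intersections are finite schemes of chains of divisors. Their lengths are products of root multiplicities, and summing them gives the regular orbital integrals (§5). This includes Hecke operators at the branch points.
3. Some good $f$ acts exactly as the projector onto $V_\pi$ (§6). The finiteness behind this, and behind Theorem 1.1, comes from integrating over cells at infinity (§3.3). No perverse sheaves or weights are involved.

**1.2.3. Borrowed ideas.** For first derivatives, removing self-intersections by the choice of test function goes back to the case $r_{\mathcal A}(m)=0$ in [GZ]. The closest precedent for good functions is the use of degenerate Schwartz functions at two nonsplit places by Yuan, Zhang and Zhang [YZZ]. Qiu [Q] uses regularly supported functions for the first derivative over function fields.

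From [YZ1] and [YZ2] we take the ideas of the Eisenstein ideal, of horocycles, of splitting a map into linear and antilinear parts, of the incidence correspondence on divisors, and of square roots along $R$. We prove what we need about each. The description of the incidence correspondence by $e+f\in\mathfrak{sl}_2$, used in §5.3, is due to Shnidman [S]. For unramified $\nu$, the schemes of §5.1 are essentially the rank one special cycles whose degrees are computed, by other means, in [FYZ].

### 1.3. Notation

For a place $x$ we use the usual symbols $\mathcal O_x,\varpi_x,v_x$, and put $d_x=\deg x$, $q_x=q^{d_x}$. Let $\sigma$ be the involution of $X'$, and $R'\subset X'$ the reduced preimage of $R$. Put
$$\mathrm d(t)=\begin{pmatrix}t&0\\0&1\end{pmatrix},\qquad \mathrm n(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Let $K\subset G(\mathbb A)$ be the standard Iwahori subgroup at $\Sigma$ and $G(\mathcal O_x)$ elsewhere. Haar measures give volume one to $K$, $\prod\mathcal O_x$ and $\prod\mathcal O_x^\times$.

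We identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$ and omit Tate twists. The algebra $\mathscr H=\bigotimes_{x\notin\Sigma}\mathscr H_x$ has a basis $h_D=\bigotimes h_{D_xx}$, indexed by effective divisors $D=\sum D_xx$ on $X-\Sigma$. Here $h_{nx}$ is the characteristic function of the image in $G(F_x)$ of the integral matrices with $v_x(\det)=n$. We have $\mathscr H_x=\mathbb C[h_x]$. Elements of $\mathscr H$ are viewed as bi-$K$-invariant functions on $G(\mathbb A)$, supported on the Iwahori subgroups at $\Sigma$.

We use the basic theory of automorphic forms on $\mathrm{GL}_2$ [JL]. We also use the general formalism of cycles and cohomological correspondences on Deligne–Mumford stacks ([F], [V], [YZ1, Appendix A]).

## 2. The analytic side

### 2.1. The relative trace

Define $\kappa\in G(\mathbb A)$ by $\kappa_x=w$ for $x\in\Sigma_-$, by $\kappa_x=\left(\begin{smallmatrix}1&1\\0&\varpi_x\end{smallmatrix}\right)^{-1}$ for $x\in R$, and by $\kappa_x=1$ otherwise. For $f\in\mathscr H$ let $\mathbb K_f(g_1,g_2)=\sum_{\gamma\in G(F)}f(g_1^{-1}\gamma g_2)$, and set
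$$\mathbb J(f)=q^{N_+s_1+N_-s_2}\prod_{x\in R}(q_x-1)\iint_{(F^\times\backslash\mathbb A^\times)^2}\mathbb K_f\big(\mathrm d(t_1),\mathrm d(t_2)\kappa\big)\,|t_1t_2|^{s_1}|t_1/t_2|^{s_2}\eta(t_2)\,dt_1dt_2. \tag{2.1}$$
We read this as a formal series, with one term for each value of $(|t_1|,|t_2|)$. Each coefficient is an integral over a compact set. It may therefore be unfolded along the double cosets of the diagonal torus in $G(F)$.

The diagonal and antidiagonal cosets contribute zero. Indeed, since $X'$ is geometrically connected, there is an idèle $c$ with $|c|=1$ and $\eta(c)=-1$. The substitution $(t_1,t_2)\mapsto(c^{\pm1}t_1,ct_2)$ changes the sign of their contributions.

All other cosets have trivial stabilizer, so their contributions are products of local integrals. Four of them have one zero entry; call these *singular*. The rest are *regular*, and are classified by
$$a=\gamma_{11}\gamma_{22}/\det\gamma\in F-\{0,1\}.$$
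Write $\mathbb J(a,f)$ for the contribution of $a$. Throughout, $b=a-1$ and $u=b/a$.

### 2.2. Orbital integrals

Given $D$ and $a\in F-\{0,1\}$, define divisors on $X$ by
$$A=\sum m_xx=\operatorname{div}(a)+D+R-\Sigma_-,\qquad B=\sum n_xx=\operatorname{div}(b)+D+R-\Sigma_+. \tag{2.2}$$
For $x\in R$, the relation $a-b=1$ shows that $m_x=0$ if and only if $n_x=0$. When $A$ and $B$ are effective, put
$$\Phi_x=\begin{cases}\displaystyle\sum_{i=0}^{n_x}\eta(x)^iq_x^{(2i-n_x)s_1}\cdot\sum_{j=0}^{m_x}\eta(x)^jq_x^{(2j-m_x)s_2},&x\notin R,\\[2mm] q_x^{-n_xs_1-m_xs_2}+\eta_x(u)\,q_x^{n_xs_1+m_xs_2},&x\in R,\ m_x>0,\\[1mm] 1,&x\in R,\ m_x=0.\end{cases}$$

**Proposition 2.1.** *If $A$ and $B$ are effective, then $\mathbb J(a,h_D)=\prod_x\Phi_x$. Otherwise $\mathbb J(a,h_D)=0$.*

*Proof.* Take $\gamma=\left(\begin{smallmatrix}1&u\\1&1\end{smallmatrix}\right)$. The map $(t_1,t_2)\mapsto M=\mathrm d(t_1)^{-1}\gamma\,\mathrm d(t_2)$ identifies $(F_x^\times)^2$ with the invertible matrices, up to scalars, satisfying
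$$M_{11}M_{22}=a\det M,\qquad M_{12}M_{21}=b\det M.$$
The character in (2.1) becomes
$$|M_{21}/M_{12}|^{s_1}\,|M_{22}/M_{11}|^{s_2}\,\eta_x(M_{11}M_{12})$$
times $|u|_x^{s_1}\eta_x(u)$. We drop the last factor by the product formula.

On the support of the integrand, scale $M$ so that $v_x(\det M)$ is the multiplicity of $x$ in $D+R$. Put $i=v_x(M_{12})$ and $j=v_x(M_{11})$. Each pair $(i,j)$ accounts for a set of volume one. We have $v_x(M_{21})=n_x-i$ and $v_x(M_{22})=m_x-j$, except that the first is larger by one on $\Sigma_+$ and the second is larger by one on $\Sigma_-$.

For $x\notin R$, the support is exactly $0\le i\le n_x$, $0\le j\le m_x$. The integral is $\Phi_x$, multiplied by $q_x^{-s_1}$ on $\Sigma_+$ and by $q_x^{-s_2}$ on $\Sigma_-$.

For $x\in R$, the support consists of integral $M$ whose columns are congruent modulo $\varpi_x$. This requires $m_x,n_x\ge0$, and there are three cases.

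- If $M\equiv0$, we may multiply $t_2$ by any unit. This part contributes zero, because $\eta_x$ is ramified.
- If the first row consists of units, then $i=j=0$. The congruence $M_{11}\equiv M_{12}$ has volume $(q_x-1)^{-1}$, and implies the other congruence since $\det M\equiv0$. The integrand is $q_x^{-n_xs_1-m_xs_2}$.
- If only the second row consists of units, then $(i,j)=(n_x,m_x)$ and $m_x>0$. The volume is again $(q_x-1)^{-1}$, and the integrand is $\eta_x(u)q_x^{n_xs_1+m_xs_2}$.

The factor in front of (2.1) cancels all the extra factors. ∎

**Proposition 2.2.** *The singular contributions are Laurent polynomials in $q^{s_1},q^{s_2}$. If $f$ is good, they vanish to order at least $r+1$ at the origin. Hence, for good $f$,*
$$\partial\mathbb J(f)=\sum_{a\ne0,1}\partial\mathbb J(a,f).$$

*Proof.* The four cosets arise from $\gamma=\mathrm n(1)$ by multiplying by $w$ on either side. Doing so changes the test function only at $\Sigma\cup R$, and changes $(s_1,s_2)$ by a signed permutation. So take $\gamma=\mathrm n(1)$, with arbitrary test functions at $\Sigma\cup R$.

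Write $\mathrm d(t_1)^{-1}\gamma\,\mathrm d(t_2)=\left(\begin{smallmatrix}t&y\\0&1\end{smallmatrix}\right)$. The local integral pairs an element of $C_c^\infty(F_x^\times\times F_x)$ with $|t|^{s_1-s_2}|y|^{-2s_1}\eta_x(ty)$. It is a Tate integral in $y$, so it equals $L(\eta_x,-2s_1)P_x$ for a Laurent polynomial $P_x$.

For $x\notin\Sigma\cup R$ and the function $h_{nx}$, the support is given by $v_x(t)=2j-n$ and $v_x(y)\ge j-n$, for $0\le j\le n$. Thus
$$P_x=q_x^{-ns_1}\sum_{j=0}^n\eta(x)^jq_x^{(2j-n)s_2}.$$
At an inert place, $P_x(0,0)=\sum_{j=0}^n(-1)^j=h_{nx}(1)$. By linearity, $P_x(0,0)=f_x(1)$ for every $f_x\in\mathscr H_x$.

The global integral converges absolutely for $\operatorname{Re}s_1\ll0$, to $L(\eta,-2s_1)\prod_xP_x$. Since $X'$ is geometrically connected, $L(\eta,s)$ is a polynomial in $q^{-s}$. This proves the first two assertions. The sum over $a$ is finite by Proposition 2.1. ∎

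### 2.3. The contribution of $\pi$

Let $\mathcal A=C_c(G(F)\backslash G(\mathbb A)/K)$. The cusp forms of level $K$ form a finite-dimensional subspace of $\mathcal A$ [H]. By strong multiplicity one, its generalized $\lambda_\pi$-eigenspace is the line $\pi^K=\mathbb C\phi$.

**Proposition 2.3.** *If $f$ acts on $\mathcal A$ as the orthogonal projection onto $\mathbb C\phi$, then*
$$\mathbb J(f)=\frac{|\omega_X|\,q^{\rho/2-N}\varepsilon_-}{2L(\pi,\mathrm{Ad},1)}\,\mathscr L(\pi,s_1,s_2).$$

*Proof.* We have $\mathbb K_f(g_1,g_2)=\phi(g_1)\overline{\phi(g_2)}/\langle\phi,\phi\rangle$. We carry out the classical calculations of Hecke and Rankin–Selberg.

Choose a nontrivial character $\psi$ of $F\backslash\mathbb A$ unramified at $\Sigma\cup R$. Choose an idèle $c$, trivial at $\Sigma\cup R$, such that every $\psi_x(c_x^{-1}\,\cdot)$ is unramified. Then $|c|=|\omega_X|$. Normalize the Whittaker function of $\phi$ to be $\prod W_x(\mathrm d(c_x)\,\cdot)$, where $W_x$ is the new vector with $W_x(1)=1$. The values $W_x(\mathrm d(t))$ are real, and
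$$\int\phi(\mathrm d(t))|t|^s\,dt=|\omega_X|^{-s}L(\pi,s+\tfrac12). \tag{2.3}$$

Next consider the period twisted by $\kappa$ and $\eta$. At $x\in\Sigma_-$, the element $w$ is $\mathrm d(\varpi_x)$ times the Atkin–Lehner element. It multiplies the local integral by $q_x^s$ times the Atkin–Lehner eigenvalue of $\pi_x\otimes\eta_x$.

At $x\in R$ we have $\mathrm d(t)\kappa_x=\mathrm n(-t)\mathrm d(t\varpi_x)$ in $G(F_x)$. Only $v_x(t)=-1$ contributes, and the local integral is a Gauss sum:
$$\int\psi_x(t)W_x(\mathrm d(t\varpi_x))\eta_x(t)|t|^s\,dt=\frac{q_x^{s+1/2}}{q_x-1}\,\epsilon(\eta_x,\tfrac12,\psi_x).$$
Moreover $\eta(c)\prod_{x\in R}\epsilon(\eta_x,\frac12,\psi_x)=\epsilon(\eta,\frac12)=1$, because $L(\eta,s)=\zeta_{F'}(s)/\zeta_F(s)$. Hence
$$\prod_{x\in R}(q_x-1)\int\overline{\phi(\mathrm d(t)\kappa)}\,\eta(t)|t|^s\,dt=\varepsilon_-\,q^{\rho/2}\,q^{(N_-+\rho)s}\,|\omega_X|^{-s}L(\pi\otimes\eta,s+\tfrac12). \tag{2.4}$$
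Together, (2.3) and (2.4) give $\mathbb J(f)=\varepsilon_-q^{\rho/2}\mathscr L(\pi,s_1,s_2)/\langle\phi,\phi\rangle$.

To compute the norm, let $E_s$ be the Eisenstein series of the section equal to $|t|^s$ on $\mathrm n(y)\mathrm d(t)K$ and zero elsewhere. Its residue at $s=1$ is constant, and can be read from its constant term. Since $\operatorname{vol}(F\backslash\mathbb A)=q^{g-1}$, it is the residue of
$$q^{1-g}\,\frac{\zeta^\Sigma(2s-1)}{\zeta^\Sigma(2s)}\prod_{x\in\Sigma}\Big(\frac{\zeta_x(2s-1)}{\zeta_x(2s)}-1\Big),$$
namely $\frac12q^{1-g-N}\operatorname{Res}_{s=1}\zeta^\Sigma(s)/\zeta^\Sigma(2)$. Unfolding gives
$$\int|\phi|^2E_s=q^{g-1}|c|^{1-s}\prod_x\int|W_x(\mathrm d(t))|^2|t|^{s-1}dt=q^{g-1}|c|^{1-s}L(\pi,\mathrm{Ad},s)\frac{\zeta^\Sigma(s)}{\zeta^\Sigma(2s)}.$$
Comparing residues yields $\langle\phi,\phi\rangle=2q^N|\omega_X|^{-1}L(\pi,\mathrm{Ad},1)$. ∎

### 2.4. The Eisenstein ideal

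Let $\mathrm{Cl}(X)$ be the divisor class group. Let $\mathcal I$ be the kernel of
$$\mathscr H\to\mathbb C[\mathrm{Cl}(X)],\qquad h_x\mapsto q_x[x]+[x]^{-1}.$$
The constant terms of elements of $\mathcal A$ are tuples of functions on $\mathrm{Cl}(X)$, on which $\mathscr H$ acts through this map. Thus $\mathcal I\mathcal A$ consists of cusp forms.

**Lemma 2.4.** *For every finite set of places $S\supset\Sigma$, there is $t\in\mathcal I$ with $\lambda_\pi(t)=1$ that involves only places outside $S$.*

*Proof.* Otherwise the restriction of $\lambda_\pi$ to $\mathbb C[h_x:x\notin S]$ factors through its image in $\mathbb C[\mathrm{Cl}(X)]$. The group algebra is integral over this image, so the character extends to it. Thus $\pi$ has Satake parameters $\chi(x)^{\pm1}$ outside $S$, for some unramified idèle class quasi-character $\chi$.

Inverting $\chi$ if necessary, assume $|\chi|=|\cdot|^c$ with $c\ge0$. Then $L^S(\chi^2,s)$ does not vanish at $s=1$. So $L^S(\pi\otimes\chi,s)=\zeta^S(s)L^S(\chi^2,s)$ has a pole there, which contradicts cuspidality. ∎

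## 3. Shtukas with Iwahori level and their cohomology

### 3.1. The moduli stacks

From now on, stacks and test schemes $S$ are over $\bar k$ unless stated otherwise. We write ${}^\tau$ for pullback by $\mathrm{id}\times\mathrm{Fr}_S$ on $X\times_kS$ or $X'\times_kS$.

A *parabolic bundle* is a rank two bundle $\mathcal E$ with a subsheaf $\mathcal E(-\frac12\bar x)$ of colength one at each $\bar x\in\Sigma(\bar k)$. Equivalently, a line is given in each fiber $\mathcal E|_{\bar x}$. Shifting these periodic lattice chains defines twists by half-integral divisors on $\Sigma(\bar k)$. Parabolic bundles modulo $\mathrm{Pic}_X$ form the smooth $k$-stack $\mathrm{Bun}_G(\Sigma)$.

Put $\bar\xi=\sum_{x\in\Sigma_\infty}\nu(\xi_x)$. The stack $Y$ classifies:

- legs $x'_1,\dots,x'_r\in X'(S)$, with images $x_i\in X(S)$;
- a chain $\mathcal E_0\subset\dots\subset\mathcal E_r$ of parabolic bundles, modulo $\mathrm{Pic}_X$, with $\mathcal E_i/\mathcal E_{i-1}$ invertible on the graph of $x_i$;
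- an isomorphism $\iota:\mathcal E_r\cong{}^\tau\mathcal E_0(\frac12\bar\xi)$ in $\mathrm{Bun}_G(\Sigma)$.

This is the stack of [YZ2], with all modifications taken upward. Let $\Pi:Y\to X'^r$ record the legs.

There is an equivalent description by Lang's theorem. Fix any divisor $\Lambda$ on $X_{\bar k}$ of degree $(r-\#\Sigma_\infty)/2$. Then $Y$ classifies chains with an actual isomorphism $\iota:\mathcal E_r\cong{}^\tau\mathcal E_0(\frac12\bar\xi+\Lambda)$, modulo the groupoid $\mathrm{Pic}_X(k)$.

The Hecke correspondence $Y_D$ classifies two such chains with the same legs, together with compatible parabolic maps $\varphi_i:\mathcal E_i\to\mathcal E'_i$ whose determinants have divisor $D$. The maps commute with $\iota$, and the data are taken up to simultaneous twist.

We recall a general fact. Let $M$ be a smooth $k$-stack, and let $p_0,p_1:\mathcal C\to M_{\bar k}$ be morphisms, with $p_1$ representable and of finite type. Let $\mathcal C^\tau$ classify points $c$ of $\mathcal C$ with an isomorphism $p_1(c)\cong{}^\tau p_0(c)$. By [L, I.2, Proposition 1]:

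**(Fr)** *The stack $\mathcal C^\tau$ is Deligne–Mumford. If $p_1$ is smooth of relative dimension $n$, then $\mathcal C^\tau$ is smooth of dimension $n$.*

**Proposition 3.1.**

1. *$Y$ is a smooth, separated Deligne–Mumford stack of dimension $2r$.*
2. *The projections $Y_D\to Y$ are representable, proper, and exchanged by an involution of $Y_D$. They are finite étale where the legs avoid $D$.*
3. *The fibers of $Y_D\to X'^r$ have dimension at most $r$. The stack $Y_D$ is a local complete intersection of pure dimension $2r$.*

*Proof.* (1) Given $\mathcal E_i$, the choices of $(x_i',\mathcal E_{i-1})$ form a $\mathbb P^1$-bundle over $X'$ away from $\Sigma$. Near a point of $\Sigma$ with coordinate $t$, they are pairs of lines carried into each other by $\mathrm{diag}(t,1)$ and $\mathrm{diag}(1,t)$. This is the surface $b_1c_0=t\,b_0c_1$ in $\mathbb P^1\times\mathbb P^1\times X'$. It is smooth because $\nu$ is étale there. Now (Fr) gives smoothness and the dimension.

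Suppose the legs and $\Lambda$ avoid a finite subscheme $I\subset X-\Sigma$. Then $\iota$ makes $\mathcal E_0|_{I\times S}$ a local system of free $\mathcal O_I$-modules on $S$. For large $I$, the isomorphisms between two families form a closed subscheme of the finite scheme of isomorphisms between their local systems. So $Y$ is separated.

(2) Over the second copy of $Y$, the stack $Y_D$ is closed in a product of Quot schemes. The involution replaces $\varphi$ by $\varphi^{-1}:\mathcal E'\to\mathcal E(D)$. If the legs avoid $D$, choosing $\mathcal E_\bullet$ means choosing a suitable sub-local system of $\mathcal E'_0|_{D\times S}$. This is the usual finite étale Hecke correspondence.

(3) Fix the legs. At each geometric point of $D$, a map $\varphi$ gives two vertices of the Bruhat–Tits tree. Fixing their distances stratifies the stack of maps $\varphi$ into smooth strata, which Frobenius permutes.

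Build a chain downward from $\varphi_r$. At a leg in $D$, move the two vertices one at a time. In the $\mathbb P^1$-bundle of neighbors, the moves that decrease the distance form a section, or are absent if the distance is zero. The moves that increase it form the open complement. At a leg outside $D$, the choices form a line or two crossing lines, which we divide into smooth pieces.

This stratifies the stack of chains. Each stratum is smooth over a stratum of maps $\varphi_r$. Its relative dimension is at most the number of increasing moves plus the number of legs outside $D$. If it carries a point of $Y_D$, then the total distance is the same for $\varphi_0$ and $\varphi_r$, so exactly half of the moves increase it. By (Fr), the fiber has dimension at most $r$. Hence $\dim Y_D\le2r$.

Now let $M$ classify injective parabolic maps $\varphi$, modulo $\mathrm{Pic}_X$, with cokernel of length $\deg D$ supported off $\Sigma$. It is smooth, as are Quot schemes of torsion quotients on a curve. To pass from $\varphi_i$ to $\varphi_{i-1}$, we choose $(x'_i,\mathcal E_{i-1})$ and a line in $\mathcal E'_i|_{x_i}$. This choice is smooth of relative dimension three. We then impose the single equation $\varphi_i(\mathcal E_{i-1})\subset\mathcal E'_{i-1}$.

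So the stack of chains is locally cut out in a smooth stack with expected dimension $\dim M+2r$. The Frobenius condition is a base change along $M\to M\times M$, a local complete intersection morphism of relative dimension $-\dim M$. It lowers the expected dimension to $2r$. It also makes $\operatorname{div}(\det\varphi)$ Frobenius-fixed, hence locally constant, so $Y_D$ is open and closed in the resulting stack. Since $\dim Y_D\le 2r$, the assertion follows. ∎

### 3.2. Hecke symmetry

Let $Y^{\le n}$ be the locus where $2\deg\mathcal P-\deg\mathcal E_0\le n$ for all line subbundles $\mathcal P\subset\mathcal E_0$. It is open and of finite type. Write $Y^{>n}$ for its complement. The groups $H_c^*(Y)$ and the ind-constructible sheaves $R^i\Pi_!\overline{\mathbb Q}_\ell$ are the direct limits over the $Y^{\le n}$.

The element $h_D$ acts on both through the cohomological correspondence $[Y_D]$. To see that this is an action of $\mathscr H$, push the composite of $[Y_D]$ and $[Y_{D'}]$ forward to a $2r$-cycle on $Y_{D+D'}$. By Proposition 3.1(3), this cycle is determined by its restriction to the locus where the legs avoid $D+D'$. The usual Hecke relations hold there. By Proposition 3.1(2), the action on $V$ is self-adjoint.

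### 3.3. Horocycles

**Lemma 3.2.** *For $t\in\mathcal I$ there is an integer $n$ with the following property. If $\underline x\in X'^r(\bar k)$ avoids the places involved in $t$, then $tH_c^*(Y_{\underline x})$ lies in the image of $H^*_c(Y^{\le n}_{\underline x})$.*

*Proof.* Put $n_0=2g+r+N$. We divide $Y^{>n_0}_{\underline x}$ into cells and integrate over their closures.

*Step 1: the cells.* On $Y^{>n_0}_{\underline x}$, each $\mathcal E_i$ has a destabilizing line subbundle $\mathcal P_i$, with quotient $\mathcal Q_i$. For degree reasons, the inclusions and $\iota$ preserve these lines. The *type* $\mathbf t$ of a point records:

- for each $i$, which of $\mathcal P_{i-1}\to\mathcal P_i$ and $\mathcal Q_{i-1}\to\mathcal Q_i$ vanishes at $x_i$;
- for each $i$ and each $\bar x\in\Sigma(\bar k)$, whether the given line in $\mathcal E_i|_{\bar x}$ equals $\mathcal P_i|_{\bar x}$.

Fix a type that occurs, and use the description of $Y$ with $\Lambda$. Then $\mathcal P_\bullet$ and $\mathcal Q_\bullet$ are rank one Shtukas with prescribed modifications. By Lang's theorem, each ranges over a torsor under $\mathrm{Pic}_X(k)$. So the class $\delta$ of $\mathcal P_0\otimes\mathcal Q_0^{-1}$ ranges over a torsor under $\mathrm{Cl}(X)$. For $\deg\delta>n_0$, let $\Omega(\mathbf t,\delta)$ be the corresponding locally closed substack. We call it a *cell*.

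The degrees of instability of the $\mathcal E_i$ are upper semicontinuous. Once they are fixed, the coincidences of lines are closed conditions. Once those are fixed too, $\delta$ is locally constant. Only finitely many cells have a given $\deg\delta$. Hence, for any $n\ge n_0$, the cells in $Y_{\underline x}^{>n}$ can be listed as $\Omega_1,\Omega_2,\dots$ so that every $U_j=\Omega_1\cup\dots\cup\Omega_j$ is open in $Y_{\underline x}^{>n}$.

*Step 2: cohomology of a cell.* Use the quotient by $\mathrm{Pic}_X(k)$ to fix $\mathcal Q_\bullet$. Then $\delta$ determines $\mathcal P_\bullet$, whose automorphism group is $k^\times$.

Since $H^1(\mathcal P_i\otimes\mathcal Q_i^{-1}(-\Sigma))=0$, each $\mathcal E_i$ splits as a parabolic bundle, locally on $S$. The splittings form a torsor under a vector group. Once they are chosen, the inclusions and $\iota$ are triangular matrices with prescribed diagonals. Their corner entries are arbitrary parabolic homomorphisms.

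So $\Omega$ is the quotient of an affine space by an extension of $k^\times$ by a vector group. Therefore $H^*_c(\Omega)$ is concentrated in the top degree, and integration identifies it with $\overline{\mathbb Q}_\ell$.

It follows that every nonzero $c\in H^i_c(Y_{\underline x}^{>n})$ has a nonzero integral over the closure of some cell. Indeed, take $j$ minimal such that $c$ comes from a class $\tilde c\in H_c^i(U_j)$. By minimality, $\tilde c$ restricts nontrivially to the closed substack $\Omega_j\subset U_j$. Hence $\int_{\overline\Omega_j}c=\int_{\Omega_j}\tilde c\ne0$.

*Step 3: Hecke operators.* Let $x\notin\Sigma$ be a place below no leg. The correspondence $Y_x$ chooses a line in a rank two $k(x)$-local system. The line given by $\mathcal P$ changes $\delta$ to $\delta+x$. The other $q_x$ lines change it to $\delta-x$. The type does not change. Since $Y_x$ is symmetric and finite étale, for $\deg\delta>n_0+2d_x$ we get an equality of cycles
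$$h_x[\overline\Omega(\mathbf t,\delta)]=q_x[\overline\Omega(\mathbf t,\delta+x)]+[\overline\Omega(\mathbf t,\delta-x)].$$
Thus $t[\overline\Omega(\mathbf t,\delta)]=0$ whenever $\deg\delta>n$, for some $n\ge n_0$ independent of $\underline x$.

By the projection formula, for every $c\in H^*_c(Y_{\underline x})$ the class $tc$ has zero integral over all these closures. By Step 2, it restricts to zero on $Y_{\underline x}^{>n}$. So it comes from $Y_{\underline x}^{\le n}$. ∎

### 3.4. The spectral projector

Let $\mathfrak m=\ker\lambda_\pi$.

**Proposition 3.3.** *Theorem 1.1 holds. Moreover, there are $e\in\mathscr H$ and $n\geq1$ such that $e$ acts on $V$ as the projection onto $V_\pi$, $e$ acts on $\mathcal A$ as the orthogonal projection onto $\mathbb C\phi$, and $\mathfrak m^ne$ kills $V\oplus\mathcal A$.*

*Proof.* By Lemma 2.4, choose $t_0,\dots,t_r\in\mathcal I$ with $\lambda_\pi(t_j)=1$, involving pairwise disjoint sets of places. Put $t=t_0\cdots t_r$.

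Any $r$ legs avoid the places of some $t_j$. Applying Lemma 3.2 on stalks, we see that $t\cdot R^i\Pi_!\overline{\mathbb Q}_\ell$ lies in the image of the constructible sheaf attached to a single truncation of $Y$. Hence $t$ has finite rank on the terms $H^j(X'^r,R^i\Pi_!\overline{\mathbb Q}_\ell)$ of the Leray spectral sequence. The filtration on $V$ has at most $2r+1$ steps, so $T=t^{2r+1}$ has finite rank on $V$. It also has finite rank on $\mathcal A$, since $T\mathcal A$ consists of cusp forms.

Let $U=V\oplus\mathcal A$. The finite-dimensional module $TU$ is killed by $\mathfrak m^n\mathfrak a$, for some $n\ge1$ and some ideal $\mathfrak a\not\subset\mathfrak m$. The ideals $T\mathfrak a$ and $\mathfrak m^n$ are coprime. Choose $e\in T\mathfrak a$ with $1-e\in\mathfrak m^n$.

Then $\mathfrak m^neU=0$. So $e$ is idempotent on $U$, and its finite-dimensional image is the generalized $\lambda_\pi$-eigenspace. Any $\mathscr H$-stable complement of $V_\pi$ is killed by $e$, and therefore equals $(1-e)V$. Finally, $e\mathcal A$ consists of cusp forms, so $e\mathcal A=\mathbb C\phi$, and $e$ kills the stable complement $\phi^\perp$. ∎

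## 4. The Heegner–Drinfeld cycles

### 4.1. Definition

Given $\mu$, put $y_i=x_i'$ if $\mu_i=1$ and $y_i=\sigma x'_i$ if $\mu_i=-1$. For $x\in\Sigma_\infty$, put likewise $\xi_x^\mu=\xi_x$ or $\sigma\xi_x$ according to $\mu_x$. Define divisors on $X'_{\bar k}$ by
$$\Xi=\sum_{x\in\Sigma_\infty}\xi^\mu_x,\qquad C=\sum_{x\in\Sigma_f}\mu_x+\sum_{x\in\Sigma_\infty}\sum_{j=0}^{d_x-1}{}^{\tau^j}\xi_x^\mu.$$
Above an inert place $x$, the map $\tau^{d_x}$ acts as $\sigma$. Hence
$$C+\sigma C=\nu^*\Sigma,\qquad{}^\tau C=C-\Xi+\sigma\Xi. \tag{4.1}$$

Let $\mathrm{Sht}_T^\mu$ classify legs, line bundles $\mathcal L_i=\mathcal L_{i-1}(y_i)$ on $X'$, and an isomorphism $\mathcal L_r\cong{}^\tau\mathcal L_0(\Xi)$, all modulo $\mathrm{Pic}_X$. This agrees with [YZ2], because $\mathcal O(-y)\equiv\mathcal O(\sigma y)$ modulo $\mathrm{Pic}_X$. By Lang's theorem, $\mathrm{Sht}_T^\mu$ is proper and étale over $X'^r$.

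Give $\nu_*\mathcal L_i$ the parabolic structure defined by $\nu_*\mathcal L_i(-C)$. By (4.1), we get a map $\theta^\mu:\mathrm{Sht}_T^\mu\to Y$ over $X'^r$, which is necessarily unramified. The class $Z^\mu$ is the class of $\theta^\mu_*[\mathrm{Sht}_T^\mu]$.

We write $y_i',\Xi',C',\mathcal L_i'$ for the objects attached to $\mu'$. Let $\theta=\theta^\mu\times\theta^{\mu'}$ and
$$\mathcal X_D=(\mathrm{Sht}_T^\mu\times\mathrm{Sht}_T^{\mu'})\times_{Y\times Y}Y_D.$$
This stack is proper by Proposition 3.1, and
$$\mathbb I(h_D):=(Z^\mu,h_DZ^{\mu'})=\deg\theta^![Y_D].$$

Since fiber products commute, $\mathcal X_D$ classifies legs and chains of compatible parabolic maps $\varphi_i:\nu_*\mathcal L_i\to\nu_*\mathcal L_i'$ with $\operatorname{div}(\det\varphi_i)=D$, together with an isomorphism
$$(\mathcal L_r,\mathcal L'_r,\varphi_r)\cong\big({}^\tau\mathcal L_0(\Xi),{}^\tau\mathcal L'_0(\Xi'),{}^\tau\varphi_0\big). \tag{4.2}$$
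Both the chain and the isomorphism are taken modulo simultaneous twisting by $\mathrm{Pic}_X$.

### 4.2. The invariant

Locally on $X$, write $\nu_*\mathcal O_{X'}=\mathcal O_X\oplus z\mathcal O_X$ with $\sigma z=-z$. After trivializing $\mathcal L$ and $\mathcal L'$, any map $\varphi:\nu_*\mathcal L\to\nu_*\mathcal L'$ has the form
$$\varphi(s)=\frac{\alpha s-\beta\,\sigma(s)}{z},\qquad2\alpha=\varphi(z)+z\varphi(1),\quad2\beta=\varphi(z)-z\varphi(1). \tag{4.3}$$
Globally, $\varphi$ is thus the same as a pair
$$\alpha:\mathcal L\to\mathcal L'(R'),\qquad\beta:\sigma^*\mathcal L\to\mathcal L'(R'),\qquad\alpha|_{R'}=\beta|_{R'}.$$
Expanding (4.3) gives $\det\varphi=\operatorname{Nm}\alpha-\operatorname{Nm}\beta$ for these global maps.

On $\mathcal X_D$, consider the section $a=\operatorname{Nm}\alpha_i/\det\varphi_i$ of $\mathcal O(D+R)$. It is independent of $i$, because the $\varphi_i$ agree away from the legs. By (4.2) it is Frobenius-fixed. So it is locally constant, with values in $H^0(X,\mathcal O(D+R))$. This gives decompositions
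$$\mathcal X_D=\coprod_a\mathcal X_{D,a},\qquad\mathbb I(h_D)=\sum_a\mathbb I(a,h_D).$$
Extend $\mathbb I(a,\cdot)$ linearly to $\mathscr H$.

### 4.3. The singular terms

**Proposition 4.1.** *If $f$ is good, then $\mathbb I(0,f)=\mathbb I(1,f)=0$.*

*Proof.* The characteristic functions of the nontrivial double cosets at $v$ are $h_{nv}-h_{(n-2)v}$ for $n\ge1$, where $h_{-v}=0$. So we may assume
$$f=h_{D'}\prod_{v\in S}\big(h_{D_vv}-h_{(D_v-2)v}\big),\qquad D_v\ge1,$$
with $D'$ disjoint from $S$. Put $D=D'+\sum_{v\in S}D_vv$.

For $E\subset S$, twisting $\mathcal E'$ by $E$ identifies $Y_{D-2E}$ with the closed substack of $Y_D$ where $\varphi$ vanishes along $E$. This respects the projections to $Y$ and the invariant $a$. So $f$ is represented by the cycle
$$[f]=\sum_{E\subset S}(-1)^{\#E}[Y_{D-2E}]$$
on $Y_D$, where a term is zero if $D-2E$ is not effective.

Where the legs avoid $v$, the restriction $\varphi|_v$ is a map of local systems. Its vanishing locus is then open. On this open substack, the terms indexed by $E$ and $E\cup\{v\}$ cancel. Hence $[f]$ vanishes near any point at which, for some $v\in S$, no leg lies above $v$ and $\varphi|_v=0$.

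Take a geometric point of $\mathcal X_{D,a}$ with $a\in\{0,1\}$. Since $\#S=r+1$, some $v\in S$ lies below no leg. One of $\alpha,\beta$ is zero, and the divisor of the other has norm $D+R$. The part of this divisor above $v$ is nonzero, and is Frobenius-invariant by (4.2). As $v$ is inert, Frobenius is transitive on the geometric points above $v$. So the divisor contains all of them, and $\varphi|_v=0$.

Thus the image of $\mathcal X_{D,a}$ in $Y_D$ misses the support of $[f]$. ∎

## 5. Chains of divisors and intersection numbers

In this section $a\in F-\{0,1\}$, and $A,B$ are given by (2.2).

**Theorem 5.1.** *For every effective divisor $D$ on $X-\Sigma$, we have $\mathbb I(a,h_D)=\partial\mathbb J(a,h_D)$.*

We first compute lengths on a scheme of chains of divisors. We then describe $\mathcal X_{D,a}$ by such chains, and sum.

### 5.1. The scheme of chains

For an effective divisor $E$ on $X$ and $n\ge0$, let $\mathcal D_n(E)$ classify effective divisors $E_0,\dots,E_n$ on $X'\times S$ of norm $E$, and points $p_1,\dots,p_n\in X'(S)$, such that
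$$p_i\le E_i,\qquad E_{i-1}=E_i-p_i+\sigma p_i,\qquad E_n={}^\tau E_0.$$
It is a finite $\bar k$-scheme.

**Lemma 5.2.** *The length of $\mathcal D_n(E)$ at a $\bar k$-point is $\prod_{i=1}^n\operatorname{mult}_{p_i}(E_i)$.*

*Proof.* For each $x\in E$, choose $z\in F'$ that is a uniformizer at the places above $x$ and satisfies $\sigma z=\pm z$. Use it as the coordinate at every geometric point $y$ above $x$. A deformation of $E_n$ is a collection of polynomials
$$z^m+c_{y,1}z^{m-1}+\dots+c_{y,m},\qquad m=\operatorname{mult}_yE_n.$$
Grade $\mathcal R=\bar k[c_{y,j}]$ by $\deg c_{y,j}=j$.

Now deform $p_n,\dots,p_1$ in turn. Deforming $p_i$ adjoins a root, of degree one, of a homogeneous monic polynomial of degree $\operatorname{mult}_{p_i}E_i$. We get a graded $\mathcal R$-algebra $\mathcal R'$, free of rank $\prod\operatorname{mult}_{p_i}E_i$. The coefficients $c'_{y,j}\in\mathcal R'$ of the resulting deformation of $E_0$ are homogeneous of degree $j$.

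The condition $E_n={}^\tau E_0$ reads
$$c_{{}^\tau y,j}-(c'_{y,j})^q=0.$$
It makes the common norm of the $E_i$ Frobenius-fixed, hence equal to $E$. So these equations define the local ring of $\mathcal D_n(E)$ as a quotient of the completion of $\mathcal R'$.

Their lowest-degree terms are the variables $c_{y,j}$, which form a regular sequence in $\mathcal R'$. Passing to the associated graded ring commutes with dividing by an element whose lowest term is not a zero divisor. By induction, the local ring has associated graded ring $\mathcal R'/(c_{y,j})$. Its length is the rank of $\mathcal R'$. ∎

### 5.2. The regular intersections

**Proposition 5.3.** *The stack $\mathcal X_{D,a}$ is empty unless $A$ and $B$ are effective. If they are, it is a finite étale scheme over $\mathcal D_{r_+}(B)\times\mathcal D_{r_-}(A)$. Over a pair of chains having $k_x$ of their points $p_i$ above $x$, its degree is*
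$$\prod_{x\in R,\ m_x>0}\big(1+(-1)^{k_x}\eta_x(u)\big). \tag{5.1}$$

*Proof.* Since $\mathcal X_{D,a}$ is of finite type, it suffices to describe its $S$-points functorially for $S$ local Artinian with residue field $\bar k$.

*Step 1: a single map.* Consider a parabolic map $\varphi:\nu_*\mathcal L\to\nu_*\mathcal L'$ with determinant divisor $D$ and invariant $a$. Let $C'_\pm$ be the part of $C'$ above $\Sigma_\pm$. We have $C'=C$ above $\Sigma_+$ and $C'=\sigma C$ above $\Sigma_-$. Compatibility with the parabolic structures therefore says exactly that
$$\tilde A=\operatorname{div}\alpha-C'_-\qquad\text{and}\qquad\tilde B=\operatorname{div}\beta-C'_+$$
are effective. Their norms are $A$ and $B$, which proves the first assertion.

Given $\tilde A$ and $\tilde B$, the map $\alpha$ identifies $\mathcal L'(R')$ with $\mathcal L(\tilde A+C'_-)$. The remaining data are $\mathcal L$ and the rational map $j=\alpha^{-1}\beta:\sigma^*\mathcal L\dashrightarrow\mathcal L$. They satisfy
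$$\operatorname{div}j=\tilde B+C'_+-\tilde A-C'_-,\qquad\operatorname{Nm}j=u. \tag{5.2}$$
Conversely, a pair $(\mathcal L,j)$ satisfying (5.2) gives a map $\varphi$ of the required kind, provided that $\alpha=\beta$ on $R'$.

For $x\in R$, fix a uniformizer $z\in F'$ above $x$ with $\sigma z=-z$. Let $y\in R'(\bar k)$ lie above $x$. Let $P_y(z)$ and $Q_y(z)$ be the monic polynomials defining $\tilde A$ and $\tilde B$ at $y$. In a local generator of $\mathcal L$, write
$$j=\epsilon(z)\,Q_y/P_y,\qquad\epsilon(z)\in\mathcal O_S[[z]]^\times.$$
A change of generator multiplies $j$ by $\sigma(h)/h$ for a unit $h$. So $\epsilon_y=\epsilon(0)$ is well defined.

We have $P_y(z)P_y(-z)=(-z^2)^{m_x}$, and similarly for $Q_y$. Hence $\epsilon_y^2$ is the value at $y$ of the unit $u\cdot(-z^2)^{m_x-n_x}$. In particular $\epsilon_y\in\bar k^\times$. Since $-z^2$ is a norm,
$$\epsilon_y^{\,q_x-1}=\eta_x(u). \tag{5.3}$$
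The condition that $\alpha=\beta$ at $y$ reads
$$P_y(0)=\epsilon_yQ_y(0). \tag{5.4}$$

We claim that for any $\tilde A,\tilde B$ and any choice of the square roots $\epsilon_y$, the pairs $(\mathcal L,j)$ satisfying (5.2) form a torsor under the groupoid $\mathrm{Pic}_X(S)$. Work étale locally on $X\times S$.

- A pair exists. Take $j_0$ with the right divisor, and multiply it by a square root of the unit $u/\operatorname{Nm}j_0$. The sign can be chosen to give $\epsilon_y$.
- Any two pairs are isomorphic. Their ratio is a unit $\lambda$ of norm one, equal to $1$ on $R'$. We have $\lambda=h/\sigma(h)$, with $h=1+\lambda$ at a branch point, and with $h=(\lambda_1,1)$ where the cover is split and $\lambda=(\lambda_1,\lambda_1^{-1})$.
- The automorphisms of a pair are the units on $X\times S$.

The pairs thus form a $\mathbb G_m$-gerbe. It is trivial, because $H^2(X\times S,\mathbb G_m)=0$ by Tsen's theorem and the vanishing of coherent $H^2$. This proves the claim.

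Consequently, modulo $\mathrm{Pic}_X$, the triples $(\mathcal L,\mathcal L',\varphi)$ have no automorphisms. They correspond bijectively to the triples $(\tilde A,\tilde B,(\epsilon_y))$ satisfying (5.4).

*Step 2: one modification.* We determine when $\varphi_i$ restricts to a map $\varphi_{i-1}$. In the notation of (4.3), put $c=z(y_i)$. Modulo $(\nu_*\mathcal L_i)(-x_i)$, the subsheaf $\nu_*\mathcal L_{i-1}$ is spanned by $z-c$. So the condition is that
$$\varphi_i(z-c)=\alpha+\beta-c\,\frac{\alpha-\beta}{z}$$
vanish at $y_i'$. Its value there is $2\beta(y'_i)$ if $y_i'=y_i$, and $2\alpha(y'_i)$ if $y'_i=\sigma y_i$.

Suppose $\mu_i=\mu_i'$. Then
$$\tilde A_{i-1}=\tilde A_i,\qquad\tilde B_{i-1}=\tilde B_i-y_i'+\sigma y_i'.$$
We need $y_i'\le\operatorname{div}\beta_i$, and we need $\tilde B_{i-1}\ge0$ for the parabolic structures. Together these are equivalent to $y_i'\le\tilde B_i$. This is clear away from $\Sigma$, and above $\Sigma$ it holds because $y_i'$ and $\sigma y'_i$ are disjoint. If $\mu_i\neq\mu'_i$, the same holds with $\tilde A$ and $\tilde B$ exchanged.

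Suppose the leg specializes to $y\in R'(\bar k)$. The local generator of $\mathcal L$ is multiplied by $z-c$, so $j$ is multiplied by $-(z+c)/(z-c)$. In both cases $Q_y/P_y$ is multiplied by $(z+c)/(z-c)$. Thus $\epsilon_y$ changes sign. The other square roots do not change.

*Step 3: Frobenius.* By (4.1), condition (4.2) becomes
$$\tilde A_r={}^\tau\tilde A_0,\qquad\tilde B_r={}^\tau\tilde B_0,\qquad\epsilon_{r,{}^\tau y}=\epsilon_{0,y}^{\,q}.$$
After omitting the constant steps, the divisors and the points $y_i'$ therefore form a point of $\mathcal D_{r_+}(B)\times\mathcal D_{r_-}(A)$. It remains to count the allowed square roots above each $x\in R$.

If $m_x=0$, no leg lies above $x$, and (5.4) forces $\epsilon_y=1$. This value is allowed: $a$ has a pole at $x$, so $u(y)=1$.

If $m_x>0$, then $P_y(0)$ is nilpotent. A modification changes it at most by a sign, and Frobenius raises it to the $q$-th power. Going around the orbit of $y$ gives $P_y(0)=\pm P_y(0)^{q_x}$, so $P_y(0)=0$. Likewise $Q_y(0)=0$, and (5.4) holds automatically.

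In this case one $\epsilon_y$ determines all the others above $x$. Going around the orbit imposes the single condition $\epsilon_y^{q_x}=(-1)^{k_x}\epsilon_y$. By (5.3), exactly $1+(-1)^{k_x}\eta_x(u)$ of the two square roots satisfy it. These solutions depend only on the underlying $\bar k$-point, which proves the proposition. ∎

### 5.3. Proof of Theorem 5.1

We may assume that $A$ and $B$ are effective, since otherwise both sides vanish.

Étale locally, $\theta$ is a regular embedding of codimension $2r$. The stack $Y_D$ is Cohen–Macaulay of dimension $2r$, and $\mathcal X_{D,a}$ is a finite scheme. In this situation intersection multiplicities are lengths [F, Proposition 7.1]. Hence
$$\mathbb I(a,h_D)=\operatorname{length}\mathcal X_{D,a}.$$

Let $\omega=(\omega_x)$ run over the families of signs with $\omega_x=1$ unless $x\in R$ and $m_x>0$. Put $\eta_\omega=\prod_{\omega_x=-1}\eta_x(u)$. Then (5.1) equals $\sum_\omega\eta_\omega\prod_x\omega_x^{k_x}$.

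For $E=A$ or $B$, let $\mathcal V_E$ be the vector space with basis the effective divisors $\tilde E$ on $X'_{\bar k}$ of norm $E$. Frobenius $\tau$ permutes this basis. Define
$$H_x[\tilde E]=\sum_{y\text{ above }x}\operatorname{mult}_y(\tilde E)\,[\tilde E-y+\sigma y],\qquad H_\omega=\sum_x\omega_xH_x.$$
By Lemma 5.2, $\operatorname{Tr}(\tau H_\omega^n\mid\mathcal V_E)$ is the sum of the lengths of the points of $\mathcal D_n(E)$, each weighted by one factor $\omega_x$ for every $p_i$ above $x$. Proposition 5.3 now gives
$$\mathbb I(a,h_D)=\partial\sum_\omega\eta_\omega\operatorname{Tr}(\tau q^{-s_1H_\omega}\mid\mathcal V_B)\operatorname{Tr}(\tau q^{-s_2H_\omega}\mid\mathcal V_A). \tag{5.5}$$

The spaces and operators in (5.5) are tensor products over the places of $X$. So it remains to compute the trace for $E=mx$.

If $x\in R$, the space $\mathcal V_{mx}$ is a line on which $H_x=md_x$. The trace is $q_x^{-\omega_xms}$.

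If $x\notin R$, write a divisor $\sum e_yy$ as a monomial $\prod T_y^{e_y}$. Then $H_x$ is the derivation sending $T_y$ to $T_{\sigma y}$. Choose a geometric point $\mathsf y_0$ above $x$, and put
$$\mathsf y_l={}^{\tau^l}\mathsf y_0,\qquad T_l^\pm=T_{\mathsf y_l}\pm T_{\sigma\mathsf y_l}\qquad(0\le l<d_x).$$
The monomials $\prod_l(T_l^+)^{m-i_l}(T_l^-)^{i_l}$ form an eigenbasis for $H_x$, with eigenvalues $\sum_l(m-2i_l)$. Frobenius permutes the indices $l$ cyclically, and sends $T^-_{d_x-1}$ to $\eta(x)T^-_0$. Only monomials with all $i_l$ equal contribute to the trace. Hence
$$\operatorname{Tr}(\tau q^{-sH_x}\mid\mathcal V_{mx})=\sum_{i=0}^m\eta(x)^iq_x^{(2i-m)s}.$$

Substituting these traces in (5.5) and summing over $\omega$ gives $\mathbb I(a,h_D)=\partial\prod_x\Phi_x$. By Proposition 2.1, this is $\partial\mathbb J(a,h_D)$. ∎

## 6. Proof of the main theorem

### 6.1. Comparison of traces

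**Theorem 6.1.** *For every good $f\in\mathscr H$, we have $(Z^\mu,fZ^{\mu'})=\partial\mathbb J(f)$.*

*Proof.* By Propositions 2.2 and 4.1, both sides are sums over $a\in F-\{0,1\}$. The terms agree by Theorem 5.1 and linearity. ∎

### 6.2. Conclusion of the proof

Take $e$ and $n$ as in Proposition 3.3. There are infinitely many inert places. Choose a set $S$ of $r+1$ of them, outside $\Sigma$ and not involved in $e$.

For $v\in S$, let $b_v=(h_v-\lambda_\pi(h_v))^n$, a nonzero element of $\mathscr H_v\cap\mathfrak m^n$. Put $b_v^*(\gamma)=\overline{b_v(\gamma^{-1})}$. Then $(b_v*b_v^*)(1)=\|b_v\|_2^2>0$. The function
$$f_v=\mathbf 1_{G(\mathcal O_v)}-\frac{b_v*b_v^*}{\|b_v\|_2^2}$$
therefore satisfies $f_v(1)=0$, and it is congruent to the unit of $\mathscr H$ modulo $\mathfrak m^n$.

So $f=e\prod_{v\in S}f_v$ is good. Since $\mathfrak m^ne$ kills $V\oplus\mathcal A$, the function $f$ acts on both spaces exactly as $e$ does. Using the self-adjointness of $e$, then Theorem 6.1, then Proposition 2.3, we obtain
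$$(Z_\pi^\mu,Z_\pi^{\mu'})=(Z^\mu,fZ^{\mu'})=\partial\mathbb J(f)=\frac{|\omega_X|\,q^{\rho/2-N}\varepsilon_-}{2L(\pi,\mathrm{Ad},1)}\;\partial\mathscr L(\pi,s_1,s_2).$$
This proves Theorem 1.2. ∎
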